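\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title{A short proof of a factoriality criterion for threefolds\\
with ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

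\begin{document}

\maketitle

\begin{abstract}
We deduce the factoriality criterion of Polizzi, Rapagnetta and Sabatino
directly from the Lefschetz hyperplane theorem, without computing any
cohomology of the singular threefold.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification}: 14J30, 14C20.}
\footnotetext{\textit{Keywords}: factorial threefold, ordinary multiple point,
class group.}}

\section{Introduction}

By the theorems of Lefschetz, every surface lying on a smooth complete
intersection threefold $X \subset \PP^n$ is cut out on $X$ by a single
equation. In other words $X$ is \emph{factorial}: its homogeneous coordinate
ring is a unique factorization domain. A single singular point can destroy
this property, as the planes on the cone over a smooth quadric surface show.
So it is natural to look for conditions under which it survives.

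For a nodal hypersurface of degree $d$ in $\PP^4$, Cheltsov \cite{Ch10} showed
that it is enough to have fewer than $(d-1)^2$ nodes. Polizzi, Rapagnetta and
Sabatino \cite{PRS} considered \emph{ordinary} points of any multiplicity,
namely points whose projectivized tangent cone is a smooth surface in $\PP^3$.
The purpose of this note is to give a short proof of their main result, see
Theorem \ref{thm:main}.

\begin{theoremA}
Let $X$ be an integral threefold, cut out by a hypersurface on a smooth
complete intersection fourfold $Y \subseteq \PP^n$, whose singular locus
$\Sigma$ is a finite set of ordinary multiple points. If the strict transform
$\tX$ of $X$ is an ample divisor on $\tY=\mathrm{Bl}_{\Sigma}Y$, then $X$ is
factorial.
\end{theoremA}

The proof in \cite[Section 4]{PRS} has three steps. First, the Lefschetz
hyperplane theorem gives $b_2(\tX)=1+|\Sigma|$. Second, the Leray spectral
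sequence of $\tX \to X$, a theorem on the cohomology of singular complete
intersections and Poincar\'e duality give $b_4(X)=1$. Third, it is deduced
from $b_4(X)=1$ that a general hyperplane section of any surface
$S \subset X$ is a complete intersection, and its equation is lifted to $S$ by
a Koszul resolution and an induction on the cohomology of ideal sheaves. The
third step is also outlined by Di Gennaro and Franco
\cite[Introduction]{DGF}. Recently Jung and Saito \cite{JS} have shown that
$b_4=b_2$ forces all Weil divisors to be Cartier on any projective local
complete intersection threefold with isolated singularities.

Our observation is that the last two steps can be dropped, provided that in
the first one we keep the \emph{generators} of $H^2(\tX,\ZZ)$ and not just
their number. These are the hyperplane class and the exceptional surfaces.
They also generate the divisors on $\tX$ up to linear equivalence, and the
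exceptional surfaces disappear when we return to $X$.

The tools are classical. Computing a class group on a resolution, modulo
exceptional divisors, is a standard device. It is the starting point of the
Lefschetz theorem for class groups of Ravindra and Srinivas
\cite[Section 1]{RS}, which Brevik and Nollet \cite{BN} extended to linear
systems with base locus by blowing up the ambient space. Those theorems
concern a general member of a linear system, whereas in Theorem A the
threefold is prescribed. The isomorphism $\Cl \tY \cong \Cl \tX$ is recorded
in \cite{PRS} itself, after Corollary 4.5, but it is not used there to prove
the theorem.

For completeness we also derive the two numerical criteria of \cite{PRS}, see
Theorems \ref{thm:few} and \ref{thm:general}. The second one comes out with
slightly weaker hypotheses (Remark \ref{rem:compare}).

\begin{theoremB}
Let $X$ be an integral threefold, cut out by a hypersurface of degree $d$ on a
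smooth complete intersection fourfold. If the singularities of $X$ are $k$
ordinary points, whose multiplicities satisfy $m_1+\dots+m_k<d$, then $X$ is
factorial.
\end{theoremB}

\begin{theoremC}
Let $d,k,m,t$ be positive integers with $k \le t^4$, and let
$p_1,\dots,p_k \in \PP^4$ be general points.
\begin{itemize}
\item[$\boldsymbol{(i)}$] If $d \ge t(m+3)-3$, some hypersurface of degree $d$
has an ordinary $m$-ple point at each $p_i$ and is smooth elsewhere.
\item[$\boldsymbol{(ii)}$] If $d>tm$, every hypersurface with these properties
is factorial.
\end{itemize}
\end{theoremC}

Sections \ref{sec:prel} and \ref{sec:fact} recall the four textbook facts on
which Theorem A rests; each of them is also used in the original proof.
Section \ref{sec:main} contains the proof of Theorem A, and Section
\ref{sec:appl} those of Theorems B and C.

\bigskip

\textbf{Notation and conventions.} The ground field is $\CC$, and
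intersections are scheme-theoretic. The symbols $\Cl$ and $\Pic$ stand for the
groups of Weil and Cartier divisors modulo linear equivalence. A smooth point
counts as an ordinary point of multiplicity $1$. References to \cite{PRS} are
to the arXiv version.

\section{Preliminaries} \label{sec:prel}

We use the Lefschetz hyperplane theorem only for smooth varieties.

\begin{theorem} \label{thm:lef}
Let $W$ be a smooth projective variety and let $V \subseteq W$ be a smooth
subvariety of codimension $e$ which is the intersection of $e$ effective ample
divisors. Then $H^i(W,\ZZ) \to H^i(V,\ZZ)$ is bijective for $i<\dim V$.
\end{theorem}

\begin{proof}
See \cite[Theorem 3.1.17 and Remark 3.1.32]{Laz}.
\end{proof}

\begin{lemma} \label{lem:blowup}
Let $\tY$ be the blow-up of a smooth projective fourfold $Y$ at $k$ distinct
points, with exceptional divisors $E_1,\dots,E_k$. Then
\[
H^1(\tY,\ZZ)=H^1(Y,\ZZ), \qquad
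H^2(\tY,\ZZ)=H^2(Y,\ZZ) \oplus \bigoplus_{i=1}^k \ZZ\,[E_i].
\]
\end{lemma}

\begin{proof}
Apply the Mayer--Vietoris sequence: a ball around each point is replaced by a
tubular neighbourhood of $E_i \cong \PP^3$, with the same boundary $S^7$, and
$[E_i]$ restricts to a generator of $H^2(E_i,\ZZ)$. See also
\cite[Theorem 7.31]{Voi}.
\end{proof}

\begin{lemma} \label{lem:exp}
On a smooth projective variety $V$ with $H^1(V,\ZZ)=0$, two divisors with the
same class in $H^2(V,\ZZ)$ are linearly equivalent.
\end{lemma}

\begin{proof}
The Hodge decomposition gives $H^1(V,\OO_V)=0$, so the map
$c_1 \colon \Pic V \to H^2(V,\ZZ)$ coming from the exponential sequence is
injective.
\end{proof}

\section{Factoriality} \label{sec:fact}

\begin{definition}
A projective variety $X \subset \PP^n$ is \emph{factorial} when unique
factorization holds in the ring $R=\CC[x_0,\dots,x_n]/I_X$.
\end{definition}

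The usual translation into the language of divisors reads as follows.

\begin{lemma} \label{lem:ufd}
Let $X \subset \PP^n$ be an integral complete intersection threefold with
isolated singularities. If $\Cl X$ is generated by a hyperplane section $H_X$,
then $X$ is factorial.
\end{lemma}

\begin{proof}
The affine cone $\operatorname{Spec} R$ is a complete intersection which is
regular in codimension $1$, so it is normal
\cite[II, Proposition 8.23]{Har}. Its class group is $\Cl X/\ZZ H_X$
\cite[II, Exercise 6.3]{Har}, which vanishes. A normal noetherian domain with
trivial class group has unique factorization
\cite[II, Proposition 6.2]{Har}.
\end{proof}

\section{The Lefschetz-type criterion} \label{sec:main}

We fix a smooth complete intersection fourfold $Y \subseteq \PP^n$ and a
finite subset $\Sigma=\{p_1,\dots,p_k\}$ of $Y$. We write
$\eta \colon \tY \to Y$ for the blow-up at $\Sigma$, $E_i \cong \PP^3$ for the
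exceptional divisor over $p_i$, and $H$ for the pull-back to $\tY$ of a
general hyperplane section.

\begin{theorem} \label{thm:main}
Let $X$ be an integral threefold cut out on $Y$ by a hypersurface. Assume that
each $p_i$ is an ordinary point of $X$ and that $X \setminus \Sigma$ is
smooth. If the strict transform $\tX \subset \tY$ is ample, then $X$ is
factorial.
\end{theorem}

\begin{proof}
The Cartier divisor $\mathcal{E}_i=\tX \cap E_i$ of $\tX$ is the projectivized
tangent cone of $X$ at $p_i$. It is smooth, so $\tX$ is smooth along it. Hence
$\tX$ is smooth everywhere.

Apply Theorem \ref{thm:lef} to $Y \subseteq \PP^n$, then Lemma
\ref{lem:blowup}, then Theorem \ref{thm:lef} to $\tX \subset \tY$. We find
that $H^1(\tX,\ZZ)=0$ and that $H^2(\tX,\ZZ)$ is generated by the classes of
$H|_{\tX},\mathcal{E}_1,\dots,\mathcal{E}_k$.

Now let $S \subset X$ be a prime divisor, with strict transform
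$\widetilde{S} \subset \tX$. By Lemma \ref{lem:exp} there are integers
$r,a_1,\dots,a_k$ and a nonzero rational function
$\varphi \in \CC(\tX)=\CC(X)$ such that
\[
\dv_{\tX}(\varphi)=\widetilde{S}-rH|_{\tX}-\sum_{i=1}^k a_i\mathcal{E}_i .
\]
On the open set $\tX \setminus \bigcup_i \mathcal{E}_i \cong X \setminus
\Sigma$ this reads
\[
\dv_X(\varphi)=S-rH_X .
\]
The same equality holds on all of $X$, because the finite set $\Sigma$
contains no divisor. Thus $H_X$ generates $\Cl X$, and $X$ is factorial by
Lemma \ref{lem:ufd}.
\end{proof}

\begin{example}
If $X \subset \PP^4$ is the cone over a smooth quadric surface, then $\tX$
lies in the linear system $|2H-2E_1|$, which is base-point free but not ample.
Here $\tX$ is a $\PP^1$-bundle over $\PP^1 \times \PP^1$, so $H^2(\tX,\ZZ)$
has rank $3$ and cannot be generated by $H|_{\tX}$ and $\mathcal{E}_1$. The
missing generator is the strict transform of a plane.
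\end{example}

\begin{remark}
The same idea works for any smooth projective variety $Y$ of dimension at
least $4$ and any prime divisor $X \subset Y$ with finitely many singular
points, all with smooth projectivized tangent cone, such that $\tX$ is ample.
Indeed, by the Lefschetz theorem for Picard groups
\cite[Example 3.1.25]{Laz}, restriction to the smooth ample divisor $\tX$ is
an isomorphism $\Pic \tY \to \Pic \tX$. It sends $E_i$ to the prime divisor
$\mathcal{E}_i$. Dividing out these classes on both sides, we see that
$\Cl Y \to \Cl X$ is an isomorphism.
\end{remark}

\section{Applications} \label{sec:appl}

We keep the notation of Section \ref{sec:main}. If $X$ is cut out in degree
$d$ and has multiplicity $m_i$ at $p_i$, then $\tX$ is linearly equivalent to
\[
L_d=dH-\sum_{i=1}^k m_iE_i .
\]
Both applications depend on the following test for the ampleness of this
divisor.

\begin{lemma} \label{lem:ample}
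Let $m_1,\dots,m_k$ be positive integers, and let $c$ be an integer such that
\[
\sum_{i=1}^k m_i \mult_{p_i} C \le c \deg C
\]
for every integral curve $C \subset Y$. Then $L_d$ is ample for all $d>c$.
\end{lemma}

\begin{proof}
By hypothesis $L_c$ has non-negative degree on the strict transform of every
curve in $Y$, and it restricts to $\OO_{\PP^3}(m_i)$ on $E_i$. So $L_c$ is
nef. Since $-\sum m_iE_i$ is $\eta$-ample, $L_a$ is ample for some $a>d$
\cite[Proposition 1.7.10]{Laz}. Therefore
\[
(a-c)L_d=(a-d)L_c+(d-c)L_a
\]
is the sum of a nef divisor and an ample one, hence it is ample
\cite[Corollary 1.4.10]{Laz}.
\end{proof}

\begin{theorem} \label{thm:few}
Let $X$ be an integral threefold cut out on $Y$ by a hypersurface of degree
$d$. If the singularities of $X$ are $k$ ordinary points, whose multiplicities
satisfy $m_1+\dots+m_k<d$, then $X$ is factorial.
\end{theorem}

\begin{proof}
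The multiplicity of a curve at a point is at most its degree. So Lemma
\ref{lem:ample} applies with $c=\sum m_i$, and we conclude by Theorem
\ref{thm:main}.
\end{proof}

For points in general position, \cite{PRS} relies on an ampleness theorem of
Ballico and on Kodaira vanishing. We can do without both by moving the points
into a grid. Specializing to a complete intersection is a familiar technique
in this subject, see for instance Angelini \cite{Ang}.

\begin{theorem} \label{thm:general}
Let $d,k,m,t$ be positive integers with $k \le t^4$, and let
$p_1,\dots,p_k \in \PP^4$ be general points.
\begin{itemize}
\item[$\boldsymbol{(i)}$] If $d \ge t(m+3)-3$, some hypersurface of degree $d$
has an ordinary $m$-ple point at each $p_i$ and is smooth elsewhere.
\item[$\boldsymbol{(ii)}$] If $d>tm$, every hypersurface with these properties
is factorial.
\end{itemize}
\end{theorem}

\begin{proof}
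Take $Y=\PP^4$ and $m_i=m$ for all $i$. The grid
$\Gamma=\{1,\dots,t\}^4 \subset \mathbb{A}^4$ is the common zero locus in
$\PP^4$ of the homogenizations of the four polynomials
\[
g_j=(x_j-1)(x_j-2)\cdots(x_j-t), \qquad j=1,\dots,4 .
\]

$\boldsymbol{(i)}$ Put $\mathcal{J}=\mathcal{I}_{\Sigma}^m$ and
$e=t(m+3)-4 \ge 0$, and suppose first that $\Sigma \subseteq \Gamma$. In
multi-index notation, the products $x^{\alpha}g^{\beta}$ with
$0 \le \alpha_j<t$ span $\CC[x_1,\dots,x_4]$. Those with $|\beta| \ge m$
vanish to order at least $m$ on $\Sigma$, and the others have degree at most
$4(t-1)+t(m-1)=e$. So the polynomials of degree at most $e$ surject onto
$H^0(\OO_{\PP^4}/\mathcal{J})$, which means that $H^1(\mathcal{J}(e))=0$. By
semicontinuity the same holds for general $\Sigma$.

For $q \ge 2$ we have $H^q(\mathcal{J}(e+1-q))=H^q(\OO_{\PP^4}(e+1-q))=0$.
Hence $\mathcal{J}$ is $(e+1)$-regular, and by Mumford's theorem
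\cite[Theorem 1.8.3]{Laz} the sheaf $\mathcal{J}(d)$ is globally generated for
$d \ge e+1$. Then $|L_d|$ is base-point free. By Bertini's theorem its general
member is smooth and cuts each $E_i$ in a smooth surface of degree $m$. The
image of this member in $\PP^4$ is the required hypersurface.

$\boldsymbol{(ii)}$ Again suppose first that $\Sigma \subseteq \Gamma$. Given
an integral curve $C \subset \PP^4$, one of the four hypersurfaces $g_j=0$
does not contain $C$. It passes through $\Sigma$, so B\'ezout's theorem gives
$\sum \mult_{p_i}C \le t \deg C$. By Lemma \ref{lem:ample}, with $c=tm$, the
divisor $L_d$ is ample. Ampleness is an open condition in proper families
\cite[Theorem 1.2.17]{Laz}, so $L_d$ is also ample for general $\Sigma$. A
hypersurface of $\PP^4$ with finitely many singular points is integral, hence
Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark} \label{rem:compare}
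Both parts of \cite[Theorem C]{PRS} assume $k<t^4$, where
$t=\lfloor (d+5)/(m+4) \rfloor$. For $k \ge 1$ this forces $t \ge 2$, and so
\[
d \ge t(m+4)-5 \ge t(m+3)-3>tm .
\]
Thus that result is contained in Theorem \ref{thm:general}.
\end{remark}

\begin{thebibliography}{PRS14}

\bibitem[An96]{Ang} F. Angelini, \emph{Ample divisors on the blow up of
$\PP^3$ at points}, arXiv:alg-geom/9607022.

\bibitem[BN16]{BN} J. Brevik and S. Nollet, \emph{Grothendieck--Lefschetz
theorem with base locus}, arXiv:1601.05846.

\bibitem[Ch10]{Ch10} I. Cheltsov, \emph{Factorial threefold hypersurfaces},
J. Algebraic Geom. \textbf{19} (2010), 781--791.

\bibitem[DF06]{DGF} V. Di Gennaro and D. Franco, \emph{Factoriality and
N\'eron--Severi groups of a projective codimension two complete intersection
with isolated singularities}, arXiv:math/0605341.

\bibitem[Ha77]{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
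in Mathematics 52, Springer, 1977.

\bibitem[JS26]{JS} S.-J. Jung and M. Saito, \emph{Factoriality of normal
projective varieties}, arXiv:2601.13151.

\bibitem[La04]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[PRS14]{PRS} F. Polizzi, A. Rapagnetta and P. Sabatino, \emph{On
factoriality of threefolds with isolated singularities}, Michigan Math. J.
\textbf{63} (2014), 781--801; arXiv:1305.4371.

\bibitem[RS06]{RS} G. V. Ravindra and V. Srinivas, \emph{The
Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic
Geom. \textbf{15} (2006), 563--590; arXiv:math/0511134.

\bibitem[Vo02]{Voi} C. Voisin, \emph{Hodge Theory and Complex Algebraic
Geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
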